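\documentclass[10pt]{amsart}

\title{Projections of arbitrary sets onto $k$-planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm,enumitem,url,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{obs}[thm]{Observation}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{T1}{Theorem~\ref{thm:zfc}}
\newtheorem*{T2}{Theorem~\ref{thm:consistent}}
\newtheorem*{T3}{Theorem~\ref{thm:oracles}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\side}{side}

\begin{document}

\begin{abstract}
We prove in ZFC that Marstrand's projection theorem fails for arbitrary sets: there is a set in $\R^n$ of Hausdorff dimension $n$ whose projection has measure zero for a set of $k$-planes of full outer measure. Earlier counterexamples assumed the continuum hypothesis or $V=L$. We also show that, consistently with ZFC, the exceptional $k$-planes of every set have inner measure zero. The existence of Davies's counterexample is therefore independent of ZFC, which answers a question of Slaman. Finally, we construct in ZFC a set without optimal oracles.
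\end{abstract}

\maketitle

\section{Introduction}

For $1\le k<n$ and $V$ in the Grassmannian $\G(n,k)$, write $p_V$ for the orthogonal projection onto $V$. The projection theorem, due to Marstrand in the plane \cite{Marstrand} and to Mattila in general \cite{Mattila75}, makes two assertions about an analytic set $F\subseteq\R^n$.
\begin{enumerate}[label=(M\arabic*)]
\item If $\dim_H(F)\le k$, then $\dim_H(p_VF)=\dim_H(F)$ for almost every $V$.
\item If $\dim_H(F)>k$, then $\HH^k(p_VF)>0$ for almost every $V$.
\end{enumerate}
Since $\HH^k$ is an outer measure, both assertions make sense for every set. We call $V$ \emph{exceptional} for $F$ if the relevant conclusion fails at $V$.

A series of papers has weakened the assumption that $F$ is analytic. N.~Lutz and Stull \cite{LutzStull} and Orponen \cite{Orponen} proved (M1) for sets with equal Hausdorff and packing dimension. Stull \cite{Stull} proved it in the plane for the larger class of sets with optimal oracles, and Fiedler and Jing \cite{FiedlerJing} extended his result to all $n$ and $k$.

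Is any assumption needed at all? Using the continuum hypothesis (CH), Davies \cite{Davies} constructed a planar set of dimension one whose projections all have dimension zero. Stull \cite{Stull} gave examples of larger dimension, also under CH. Richter \cite{Richter}, and independently Slaman and Stull, obtained coanalytic examples under $V=L$. Greenberg and Turetsky \cite{GreenbergTuretsky} record that it is open whether such counterexamples can be built in ZFC, and Slaman asks this for Davies's example in \cite[Problem 7.1]{Problems}.

Our main theorem refutes the projection theorem for arbitrary sets with no additional axiom.

\begin{thm}\label{thm:zfc}
For every $n\ge2$ there is a set $F\subseteq\R^n$ with $\dim_H(F)=n$ such that, for each $1\le k<n$, the set
\[
\{V\in\G(n,k):\HH^k(p_VF)=0\}
\]
has full outer measure. In particular, $F$ does not satisfy \textup{(M2)}.
\end{thm}

Our second theorem shows that ``full outer measure'' cannot be improved to ``positive inner measure'' in ZFC. It comes with a Kaufman-type estimate for
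\[
E_s(F):=\{V\in\G(n,k):\dim_H(p_VF)<s\}.
\]

\begin{thm}\label{thm:consistent}
If ZFC is consistent, then it is consistent with ZFC that the following hold for all $1\le k<n$ and every set $F\subseteq\R^n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The set of $V\in\G(n,k)$ that are exceptional for $F$ has inner measure zero.
\item If $0<s\le\min\{\dim_H(F),k\}$, then $\HH^{k(n-k)+s-k}(Y)=0$ for every Borel set $Y\subseteq E_s(F)$.
\end{enumerate}
\end{thm}

By (i), ZFC does not prove that there is a planar set of dimension one whose projections all have smaller dimension. So the answer to Slaman's question is no, and the existence of Davies's example is independent of ZFC.

The set in Theorem~\ref{thm:zfc} has equal Hausdorff and packing dimension, so it has optimal oracles \cite{Stull}. Hence the theorems of Stull and of Fiedler and Jing cannot be extended to (M2). One could still hope that, in some model of ZFC, they give (M1) for every set. The known sets without optimal oracles use CH, and under the axiom of determinacy there are none \cite{Stull}. Our last theorem rules this out.

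\begin{thm}\label{thm:oracles}
There is a set $F\subseteq\R^2$ without optimal oracles.
\end{thm}

We do not decide whether (M1), with ``almost every'' in its usual sense, can consistently hold for all sets. We return to this in the closing remark.

Let us outline the proof of Theorem~\ref{thm:zfc}. The constructions under CH list the directions so that each has countably many predecessors, and then choose points that project badly in all earlier directions. For null projections, countability can be relaxed: it is enough that the earlier directions be very well approximated by a single sequence. We therefore want a non-null set that is an increasing union of such sets. The natural candidate is a non-null set of least cardinality, a device that is also used to build universally null sets of large dimension \cite{Zindulka}. Its initial segments, however, are only known to be null.

Most of our work goes into closing this gap. We restate the problem in terms of compressing families of strings along an ultrafilter, and we amplify weak compression to strong compression by repeated hashing. One step of the amplification may fail. When it does, we obtain directly a set of full dimension whose projections are \emph{all} null. Theorem~\ref{thm:oracles} uses the same tools. Theorem~\ref{thm:consistent} has a much shorter proof, which rests on a measure extension theorem of Carlson \cite{Carlson}.

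\section{Preliminaries}

Logarithms are in base $2$, and $\|v\|$ is the distance from $v\in\R$ to $\Z$. For $e\in\R^n$ we put $e\cdot F=\{e\cdot x:x\in F\}$. The first $\ell$ bits of a string $\sigma$ are denoted by $\sigma[\ell]$. For a point $z\in[0,1]^n$, we let $z[\ell]$ consist of the first $\ell$ digits of a fixed binary expansion of each coordinate.

\subsection{Optimal oracles}
This subsection is needed only for Theorem~\ref{thm:oracles}. Let $K^A$ be prefix-free Kolmogorov complexity relative to $A\subseteq\N$; see \cite{LiVitanyi}. The complexity of $z\in[0,1]^n$ at precision $r$ satisfies $K^A_r(z)=K^A(z[r])\pm O(\log r)$ \cite[Corollary 2.4]{LutzStullLine}, and $\dim^A(z)=\liminf_r K_r^A(z)/r$.

\begin{defn}[\cite{Stull}]\label{def:optimal}
An oracle $A$ is \emph{optimal} for $F$ if $\dim_H(F)=\sup_{z\in F}\dim^A(z)$ and, for every $B\subseteq\N$ and $\ve>0$, some $z\in F$ satisfies
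\[
\dim^{A,B}(z)\ge\dim_H(F)-\ve\quad\text{and}\quad K_r^{A,B}(z)\ge K_r^A(z)-\ve r\ \text{ for all large }r.
\]
\end{defn}

\subsection{Measures}
We use the following classical facts, in which $I_u(\mu)=\iint|x-y|^{-u}\,d\mu(x)\,d\mu(y)$ and $b,u>0$. The first three are in \cite[Chapters 8 and 9]{MattilaBook}, and the last follows from the product inequality in \cite[Chapter 7]{Falconer}.
\begin{enumerate}[label=(F\arabic*)]
\item A Borel set of positive $\HH^b$ measure has a compact subset carrying a probability measure $\nu$ with $\nu(B_\delta(x))=O(\delta^b)$. Hence a Borel set of dimension greater than $u$ carries a compactly supported probability measure with $I_u(\mu)<\infty$.
\item If $I_u(\mu)<\infty$, then $\mu$ vanishes on $\HH^u$-null sets.
\item If $\mu$ has compact support in $\R^n$ and $I_k(\mu)<\infty$, then $p_V\mu\ll\HH^k$ for almost every $V\in\G(n,k)$.
\item If $P$ has upper box dimension zero, then $\dim_H(X+P)\le\dim_H(X)$ for every set $X$.
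\end{enumerate}

The only consistency result that we need is the following.

\begin{thm}[\cite{Carlson}]\label{thm:carlson}
If ZFC is consistent, then it is consistent with ZFC that, for every countable collection of subsets of $[0,1]$, Lebesgue measure extends to a countably additive measure whose domain contains the collection.
\end{thm}

\subsection{Sequences along an ultrafilter}
Fix a nonprincipal ultrafilter $\mathcal U$ on $\N$. A property holds for \emph{most} $i$ if the set of $i$ at which it holds belongs to $\mathcal U$. In particular, it then holds for infinitely many $i$.

An \emph{object} is a sequence $x=(x_i)_{i\in\N}$ of integers, strings, finite sets, or functions between finite sets. We name an object after its terms, calling it a string, a set and so on, and we usually drop the index. Operations and choices are made termwise, and arbitrarily at indices where they are undefined. \emph{A statement about finitely many objects means that the statement holds for their $i$th terms for most $i$.} Since $\mathcal U$ is an ultrafilter, either the statement or its negation holds in this sense. The letter $i$ also stands for the identity sequence, and the letters $n,k,c,C$ always denote ordinary integers.

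A \emph{family} is an ordinary set of objects, possibly uncountable. A set $S$, which is an object, \emph{covers} a family $\Sigma$ if $\sigma\in S$ for each $\sigma\in\Sigma$. Here the set of indices with $\sigma_i\in S_i$ may depend on $\sigma$.

Let $\tw(0)=1$ and $\tw(h+1)=2^{\tw(h)}$, and put $w_i=\tw(2i^2)$. The $i$th term of an object will control the binary digits of a point in positions between $w_i$ and $w_{i+1}$. An integer object $r$ is a \emph{scale} if
\[
\tw(2i^2+2i-C)\le r\le\tw(2i^2+2i+C)\quad\text{for some }C.
\]
Sums, products and exponentials of scales are scales. So are the integer parts of their roots and logarithms, and so is any integer between two scales. For every scale $r$ and every $C$,
\[
2^{Ci}\le w_i,\qquad 2^{Cw_i}\le r_i,\qquad r_i^C\le w_{i+1}\qquad\text{for most }i.
\]
We use these inequalities without comment.

A \emph{ladder} is a set $T$ of integers (an object) such that $\min T$ and $\max T$ are scales and $|T|\le(\min T)^C$ for some $C$. A tuple of sets $(S_t)_{t\in T}$ covers a family $\F$ of tuples $f=(f_t)_{t\in T}$ if $\prod_tS_t$ covers $\F$. Thus, if $(S_t)$ does not cover $\F$, there are $f\in\F$ and an object $t\in T$ with $f_t\notin S_t$. Note that such a $t$ is a scale.

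\section{Additional lemmas for compression}

The following relation says that any $\lambda$ strings can be given short names from one common dictionary. It is an ultrafilter version of localization by slaloms; see \cite{BartoszynskiJudah}.

\begin{defn}
Let $\lambda$ be an infinite cardinal, $T$ a ladder, and $\phi,\psi$ positive integer functions on $T$. We write
\[
\phi(t)\to_\lambda\psi(t)\quad\text{on }T
\]
if every family of at most $\lambda$ tuples $(f_t)_{t\in T}$ with $f_t\in\{0,1\}^{\phi(t)}$ is covered by some $(S_t)_{t\in T}$ with $|S_t|\le2^{\psi(t)}$. When no ladder is mentioned, $T$ has one element, so the tuples are single strings.
\end{defn}

\begin{obs}\label{obs:basic}
On any ladder, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The relation $\phi\to_\lambda\psi$ persists if $\phi$ is decreased or $\psi$ is increased.
\item If $\phi\to_\lambda\psi$ and $\psi\to_\lambda\chi$, then $\phi\to_\lambda\chi$.
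\item If $\phi\to_\lambda\psi$ and $\chi\ge0$, then $\phi+\chi\to_\lambda\psi+\chi$.
\item If $i\le\psi<\phi$, then $\phi\to_\lambda\psi$ holds for $\lambda=\aleph_0$ and fails for $\lambda=2^{\aleph_0}$.
\end{enumerate}
\end{obs}

\begin{proof}
For (i), pad the strings with zeros. For (ii), take a cover $(S_t)$, name the elements of $S_t$ by distinct strings of length $\psi(t)$, and cover the resulting family of names. For (iii), cover the prefixes of length $\phi(t)$. For (iv), a countable family is covered by listing, at index $i$, the $i$th terms of its first $i$ members. The family of all tuples is not covered, because we can choose a tuple outside any given $(S_t)$ termwise.
\end{proof}

We next record a finite statement about hashing a long input $x$ with a short seed $z$. It is the standard probabilistic construction of a seeded condenser, in its list-decoding form; see \cite{Vadhan}.

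\begin{lem}\label{lem:hash}
Let $R,L,\ell,m,d$ be positive integers with $L(m-d-\ell)>R+m$, and let $X$ be a set with at most $2^R$ elements. Then there is a function $h:X\times\{0,1\}^\ell\to\{0,1\}^m$ such that, for every $S\subseteq\{0,1\}^m$ with $|S|\le2^d$, fewer than $2^d$ elements $x\in X$ satisfy
\[
|\{z\in\{0,1\}^\ell:h(x,z)\in S\}|\ge L.
\]
\end{lem}

We call such an $x$ \emph{heavy} for $h$ and $S$.

\begin{proof}
Choose $h$ uniformly at random. It suffices to consider sets $S$ of size exactly $2^d$, and there are at most $2^{m2^d}$ of them. For fixed $S$ and $x$, the probability that $x$ is heavy is at most $(2^\ell2^{d-m})^L<2^{-R-m}$. These events are independent for different $x$. So the probability that some $2^d$ elements of $X$ are all heavy for $S$ is less than $2^{-m2^d}$, and a union bound over $S$ finishes the proof.
\end{proof}

Our aim is to show that suitable families have the following property. It is a very strong form of compression, since it names strings of length $\ell$ with only $\frac13\log\ell$ bits.

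\begin{defn}
Let $r$ be a scale. A family $Z$ of strings of length $r$ is \emph{thin} if, for some scale $\ell\le r$, the family $Z[\ell]=\{z[\ell]:z\in Z\}$ is covered by a set of size at most $\ell^{1/3}$.
\end{defn}

A family that is not thin is a good supply of seeds. With these seeds, a small saving in length can be turned into a polynomial one.

\begin{lem}\label{lem:gain}
Let $Z$ be a family of at most $\lambda$ strings of length $r$ that is not thin. Let $T$ be a ladder with $\max T\le\log r$, and let $c\ge18$. If $nt^c\to_\lambda nt^c-t^{c-2}$ on $T$, then $t^{c+2}\to_\lambda t^{c+1}$ on $T$.
\end{lem}

\begin{proof}
For $t\in T$, let $h_t$ be given by Lemma~\ref{lem:hash} with $X=\{0,1\}^{R}$ and
\[
R=t^{c+2},\quad L=t^5,\quad \ell=t^{c-3},\quad m=nt^c,\quad d=nt^c-t^{c-2}.
\]
Let $\F$ be a family of at most $\lambda$ tuples with $f_t\in\{0,1\}^{t^{c+2}}$. There are at most $\lambda$ tuples
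\[
\bigl(h_t(f_t,z[t^{c-3}])\bigr)_{t\in T},\qquad f\in\F,\ z\in Z,
\]
so they are covered by some $(S_t)$ with $|S_t|\le2^{nt^c-t^{c-2}}$. Let $D_t$ be the set of strings that are heavy for $h_t$ and $S_t$. Then $|D_t|\le2^{t^{c+1}}$.

We claim that $(D_t)$ covers $\F$. If not, then $f_t\notin D_t$ for some $f\in\F$ and some scale $t\in T$. The set $\{y:h_t(f_t,y)\in S_t\}$ covers $Z[t^{c-3}]$, and it has fewer than $t^5\le t^{(c-3)/3}$ elements. This contradicts the assumption that $Z$ is not thin.
\end{proof}

\section{Enumeration lemma}

We now show that polynomial compression on all ladders forces thinness. Iterating Observation~\ref{obs:basic}(ii) does not suffice, since finitely many polynomial gains never amount to an exponential one. Instead we hash the family against itself twice. The first round gives each $x$ a description, together with a list that enumerates the whole family at a precision far exceeding the length of that description. The second round shortens one of these lists until its size is at most the length of the corresponding description.

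\begin{lem}\label{lem:enumeration}
Let $r$ be a scale. Suppose that $t^C\to_\lambda t^{22}$ on $T$, for every $C$ and every ladder $T$ with $\max T\le\log r$. Then every family $Z$ of at most $\lambda$ strings of length $r$ is thin.
\end{lem}

\begin{proof}
Put
\[
a=\lfloor\log\log\log r\rfloor,\qquad T=\{2^ja:0\le j\le a^{23}\},\qquad b=\max T=2^{a^{23}}a.
\]
Then $T$ is a ladder and $b\le\log r$.

\emph{First round.} For $t\in T$, let $h_t$ be given by Lemma~\ref{lem:hash} with $X=\{0,1\}^b$ and
\[
R=L=b,\quad\ell=t^{100},\quad m=3t^{100},\quad d=t^{22}.
\]
By hypothesis, the tuples $(h_t(x,z[t^{100}]))_{t\in T}$ with $x\in Z[b]$ and $z\in Z$ are covered by some $(S_t)$ with $|S_t|\le2^{t^{22}}$. For $t<b$, let $D_t$ be the set of strings that are heavy for $h_t$ and $S_t$, and let $D_b=\{0,1\}^b$. Then $|D_t|\le2^{t^{22}}$ for all $t\in T$.

Suppose that $x\in Z[b]$ and $x\notin D_a$. Let $t(x)$ be the least $t\in T$ with $x\in D_t$, and put $s(x)=t(x)/2\in T$. The set
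\[
Y_x=\{y:h_{s(x)}(x,y)\in S_{s(x)}\}
\]
covers $Z[s(x)^{100}]$. Since $x\notin D_{s(x)}$, it has fewer than $b$ elements. Choose an injection $\iota_x:Y_x\to\{0,1\}^{a^{24}}$.

\emph{Second round.} For $t\in T$, let $g_t$ be given by Lemma~\ref{lem:hash} with $X=D_t$ and
\[
R=L=t^{22},\quad\ell=a^{24},\quad m=3a^{24},\quad d=a^{22}.
\]
Consider the strings
\[
g_{t(x)}\bigl(x,\iota_x(z[s(x)^{100}])\bigr),\qquad x\in Z[b],\ x\notin D_a,\ z\in Z.
\]
There are at most $\lambda$ of them. By the hypothesis for the ladder $\{a\}$, they are covered by a set $S$ with $|S|\le2^{a^{22}}$. Let $D$ consist of $D_a$ together with all strings that are heavy for $g_t$ and $S$ for some $t\in T$. Then
\[
|D|\le(|T|+1)2^{a^{22}}\le b^{1/3}.
\]
If $D$ covers $Z[b]$, then $Z$ is thin. Otherwise, pick $x\in Z[b]$ with $x\notin D$. The set
\[
\{y\in Y_x:g_{t(x)}(x,\iota_x(y))\in S\}
\]
covers $Z[s(x)^{100}]$ and has fewer than $t(x)^{22}\le s(x)^{100/3}$ elements. So $Z$ is thin in this case too.
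\end{proof}

\section{Geometric lemmas}

This section converts families of strings into subsets of $\R^n$. Dyadic cubes are closed, and those of \emph{generation} $u$ have side length $2^{-u}$. We read a string $\sigma$ of length $nm$ as a point of $2^{-m}\Z^n\cap[0,1)^n$, and we put
\[
W(u,\sigma)=2^{-u}\bigl(\Z^n+\sigma+[0,2^{-m}]^n\bigr).
\]
Thus $W(u,\sigma)$ selects from each cube of generation $u$ one descendant of generation $u+m$. We call it the descendant with \emph{address} $\sigma$.

For the first two lemmas, fix $n\ge1$, $c\ge3$ and a ladder $T$. Given a family $\F$ of tuples $(f_t)_{t\in T}$ with $f_t\in\{0,1\}^{nt^c}$, define the ordinary set
\[
X(\F)=\bigcup_{f\in\F}\Bigl\{x\in[0,1]^n:x\in\bigcup_{t\in T}W(t^{c-1},f_t)\text{ for most }i\Bigr\}.
\]
If $\F$ is hard to compress, then this set is large.

\begin{lem}\label{lem:large}
If $\F$ is not covered by any $(S_t)$ with $|S_t|\le2^{nt^c-t^{c-2}}$, then $\dim_H(X(\F))=n$.
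\end{lem}

\begin{proof}
Suppose that $\dim_H(X(\F))<s<n$. Cover $X(\F)$ by dyadic subcubes of $[0,1]^n$ with $\sum\side(Q)^s<3^{-n}$, and add their neighbors of the same size in $[0,1]^n$. The resulting collection $\mathcal C$ satisfies $\sum_{Q\in\mathcal C}\side(Q)^s<1$. Every branch of the dyadic tree that converges to a point of $X(\F)$ contains a member of $\mathcal C$.

For a dyadic cube $Q\subseteq[0,1]^n$, put
\[
g(Q)=\side(Q)^{-s}\sum_{Q'\in\mathcal C,\ Q'\subseteq Q}\side(Q')^s.
\]
Call $Q$ \emph{free} if $g<1$ at $Q$ and at all its ancestors. The unit cube is free, and no member of $\mathcal C$ is. A free cube $Q$ has two properties.
\begin{enumerate}[label=(\alph*)]
\item It has a free child $Q'$ with $g(Q')\le2^{s-n}g(Q)$. Indeed, the average of $g$ over its children is at most $2^{s-n}g(Q)$.
\item In each later generation, the proportion of its descendants that are not free is at most $g(Q)$. Indeed, the maximal non-free descendants $Q'$ do not overlap and satisfy $g(Q')\ge1$, so
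\[
\sum_{Q'}\Bigl(\frac{\side(Q')}{\side(Q)}\Bigr)^n\le\sum_{Q'}\Bigl(\frac{\side(Q')}{\side(Q)}\Bigr)^sg(Q')\le g(Q).
\]
\end{enumerate}

For each $t\in T$ and each free cube $Q$ of generation $w$, use (a) to choose a free descendant $Q^t$ of generation $t^{c-1}$ with $g(Q^t)\le2^{-(n-s)(t^{c-1}-w)}$. Let $S_t$ be the set of $\sigma\in\{0,1\}^{nt^c}$ such that, for some such $Q$, the descendant of $Q^t$ with address $\sigma$ is not free. By (b),
\[
2^{-nt^c}|S_t|\le2^{nw}2^{-(n-s)(t^{c-1}-w)}\le2^{-t^{c-2}}.
\]
By hypothesis, there are $f\in\F$ and a scale $t\in T$ with $f_t\notin S_t$.

We now build a branch of free cubes. Suppose that we have reached a free cube $Q$ of generation $w_i$. For most $i$, whichever cube $Q$ is, the descendant of $Q^t$ with address $f_t$ is free and has generation at most $w_{i+1}$. For those $i$ we pass to this descendant. In all cases we then use (a) to continue to generation $w_{i+1}$. The branch converges to a point of $X(\F)$ and avoids $\mathcal C$, a contradiction.
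\end{proof}

A much weaker compression hypothesis makes every projection of $X(\F)$ null. To see this, we pick a frequency at which the lattice part of $W(u,\sigma)$ is almost invisible.

\begin{lem}\label{lem:null}
Suppose that $|\F|\le\lambda$ and that $t^{c-1}\to_\lambda t^{c-1}-i-\lceil\log|T|\rceil$ on $T$. Then $e\cdot X(\F)$ is Lebesgue null for every $e\in\R^n$.
\end{lem}

\begin{proof}
We may assume that $|e|=1$. For $t\in T$, write $u=t^{c-1}$ and $m=t^c$. By Dirichlet's approximation theorem, there is an integer $1\le q_t\le2^{3nu}$ such that every coordinate of $q_te$ is within $2^{-3u}$ of an integer. A point $x\in[0,1]^n\cap W(u,f_t)$ has the form $2^{-u}(y+f_t+v)$, where $y\in\Z^n$, $|y|_\infty\le2^u$ and $|v|_\infty\le2^{-m}$. Hence
\begin{equation}\label{eq:dirichlet}
\|2^uq_t\,e\cdot x-q_t\,e\cdot f_t\|\le n2^{-2u}+n2^{3nu-m}\le2^{-u}.
\end{equation}

For $f\in\F$, let $f'_t$ consist of the first $u$ binary digits of the fractional part of $q_t\,e\cdot f_t$. By hypothesis, the tuples $(f'_t)$ are covered by some $(S_t)$ with $\sum_t2^{-u}|S_t|\le2^{-i}$. Regard $S_t$ as a subset of $[0,1)$. At index $i$, let $N_i$ be the set of $\xi\in\R$ such that $2^uq_t\xi$ is within $2^{1-u}$ of $S_t+\Z$ for some $t\in T$.

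The set $N_i$ has period $1$, and for most $i$ its measure in $[0,1]$ is at most $4\cdot2^{-i}$. Replace $N_i$ by the empty set at the other indices. Then $\limsup_iN_i$ is null by the Borel--Cantelli lemma. By \eqref{eq:dirichlet}, each $x\in X(\F)$ satisfies $e\cdot x\in N_i$ for most $i$, so $e\cdot X(\F)\subseteq\limsup_iN_i$.
\end{proof}

We turn to the directions. The following notion takes the place of countability.

\begin{defn}
A set $\Theta\subseteq\R^n$ is \emph{approximable} if there is a sequence $(e_j)_{j\ge1}$ in $\R^n$ such that each $e\in\Theta$ satisfies $|e-e_j|\le4^{-j^2}$ for infinitely many $j$.
\end{defn}

An approximable set clearly has Hausdorff dimension zero.

Let $m$ be a scale and let $r=nw^2m$. Deal the bits of a string $\sigma$ of length $r$ cyclically into $nw^2$ strings of length $m$, and group these into $w^2$ points $\sigma^1,\dots,\sigma^{w^2}$ of $2^{-m}\Z^n\cap[0,1)^n$. For a family $\Sigma$ of strings of length $r$, define
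\[
\Theta(\Sigma)=\bigcup_{\sigma\in\Sigma}\Bigl\{e\in\R^n:e\in\bigcup_{j\le w^2}W(w,\sigma^j)\text{ for most }i\Bigr\}.
\]

\begin{lem}\label{lem:directions}
Let $\Sigma$ be a family of strings of length $r=nw^2m$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Sigma$ is not covered by any set of size at most $2^{r-i}$, then $\Theta(\Sigma)$ meets every compact set of positive Lebesgue measure.
\item If $\Sigma$ is thin, then $\Theta(\Sigma)$ is approximable.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $H$ be a compact set of positive measure. We may assume that it lies in one cube of generation $0$. Let $\delta(Q)$ be the proportion of the volume of $Q$ that lies in $H$. Call a cube $Q$ of generation $w_i$ \emph{dense} if $\delta(Q)\ge2^{-i}$. Dense cubes exist for all large $i$.

If $Q$ is dense, then a proportion at least $2^{-i-1}$ of its descendants of generation $w+m$ satisfy $\delta\ge2^{-i-1}$. Call these descendants \emph{good}. Let $S$ be the set of $\sigma\in\{0,1\}^r$ such that, for some dense $Q$, none of $\sigma^1,\dots,\sigma^{w^2}$ is the address of a good descendant of $Q$. For a uniformly random $\sigma$ these addresses are independent and uniform, so
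\[
2^{-r}|S|\le2^{nw}(1-2^{-i-1})^{w^2}\le2^{-i}.
\]
Hence there is $\sigma\in\Sigma$ with $\sigma\notin S$.

Start from a dense cube, and suppose that we have reached a dense cube of generation $w_i$. For most $i$, it has a good descendant with some address $\sigma^j$, and $w_i+m_i\le w_{i+1}$. For those $i$ we pass to this descendant. In all cases we then continue to generation $w_{i+1}$ without decreasing $\delta$, and so reach another dense cube. These cubes all meet $H$, so they converge to a point of $H\cap\Theta(\Sigma)$.

(ii) Suppose that $\Sigma[\ell]$ is covered by at most $\ell^{1/3}$ strings, where $\ell\le r$ is a scale. The prefix $\sigma[\ell]$ determines the first $\ell'=\lfloor\ell/(nw^2)\rfloor$ digits of every coordinate of every $\sigma^j$. So at index $i$ there is a collection of at most
\[
(2i2^w+2)^n\,w^2\,\ell^{1/3}
\]
cubes of side $2^{-\ell'}$ with the following property: each $e\in\Theta(\Sigma)$ lies in one of them for most $i$. Here we used that $e\in[-i,i]^n$ for large $i$.

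Put $h=\lfloor\ell^{2/5}\rfloor$. For most $i$ there are at most $h$ cubes, their diameters are at most $4^{-(2h)^2}$, and $(h_i,2h_i]\subseteq(w_i,w_{i+1}]$. For these $i$, list the centers of the cubes among the points $e_j$ with $h_i<j\le2h_i$. These ranges of $j$ are disjoint. Setting the remaining $e_j$ equal to $0$ gives the required sequence.
\end{proof}

The last lemma adapts the transfinite construction of Davies \cite{Davies}. We do not diagonalize against covers, since there may be too many of them. Instead we perturb the points of a set that is already known to be large.

\begin{lem}\label{lem:chain}
Let $(\Theta_\alpha)_{\alpha<\kappa}$ be an increasing transfinite sequence of approximable subsets of $\R^n$ whose union $\Theta$ has positive outer measure. Then there is a set $F\subseteq\R^n$ with $\dim_H(F)=n$ such that $e\cdot F$ is null for every $e\in\Theta$.
\end{lem}

\begin{proof}
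Let $\Lambda_j=j^{-4}\Z^n\cap[-j,j]^n$, and define
\begin{align*}
P&=\Bigl\{\sum_{j\ge1}2^{-j^2}y_j:y_j\in\Lambda_j\Bigr\},\\
N&=\{v\in\R:\|2^{j^2}v\|\le j^{-2}\text{ for infinitely many }j\}.
\end{align*}
The set $N$ is null by the Borel--Cantelli lemma. The set $P$ is covered by $2^{O(j\log j)}$ balls of radius $2^{-j^2}$, so it has upper box dimension zero.

For each $\alpha$, fix a sequence witnessing that $\Theta_\alpha$ is approximable. Given $z\in\Theta$, let $\alpha$ be least with $z\in\Theta_\alpha$, and let $(e_j)$ be the sequence for $\Theta_\alpha$. Put $x_0=z$ and $x_j=x_{j-1}+2^{-j^2}y_j$, where $y_j\in\Lambda_j$ is chosen as follows. If $1/j\le|e_j|_\infty\le j$, then $e_j\cdot\Lambda_j$ is $j^{-3}$-dense in $[-1,1]$, so we can arrange that
\[
\|2^{j^2}e_j\cdot x_j\|\le j^{-3}.
\]
Otherwise take $y_j=0$. Let $\Phi(z)=\lim_jx_j$. Then $\Phi(z)\in z+P$ and $|\Phi(z)-x_j|=O(j2^{-(j+1)^2})$.

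Let $e\in\Theta_\alpha$ be nonzero. For each large $j$ with $|e-e_j|\le4^{-j^2}$, we have $1/j\le|e_j|_\infty\le j$, and therefore
\[
\|2^{j^2}e\cdot\Phi(z)\|\le j^{-3}+2^{j^2}|e-e_j|\,|\Phi(z)|+2^{j^2}|e_j|\,|\Phi(z)-x_j|\le j^{-2}.
\]
Hence $e\cdot\Phi(z)\in N$. This also holds for $e=0$.

Now let $F=\Phi(\Theta)$. Since $\Theta\subseteq F-P$, (F4) gives $\dim_H(F)=n$. Fix $\beta<\kappa$ and $e\in\Theta_\beta$. If $z\in\Theta\setminus\Theta_\beta$, then the ordinal $\alpha$ attached to $z$ exceeds $\beta$, so $e\cdot\Phi(z)\in N$. Consequently
\[
e\cdot F\subseteq N\cup e\cdot(\Theta_\beta+P).
\]
The second set on the right has dimension zero by (F4), so $e\cdot F$ is null.
\end{proof}

\section{Proofs of the main theorems}

We can now assemble the counterexample, whose statement we recall.

\begin{T1}
For every $n\ge2$ there is a set $F\subseteq\R^n$ with $\dim_H(F)=n$ such that, for each $1\le k<n$, the set $\{V\in\G(n,k):\HH^k(p_VF)=0\}$ has full outer measure.
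\end{T1}

We take a smallest family that cannot be compressed by $i$ bits. Lemmas~\ref{lem:large} and~\ref{lem:null} either finish the proof at once or supply the hypothesis of Lemma~\ref{lem:gain}. In the latter case, Lemma~\ref{lem:enumeration} shows that the initial segments of the family are thin, and Lemma~\ref{lem:chain} applies.

\begin{proof}
It suffices to find a set $F$ of dimension $n$, and a set $\Theta\subseteq\R^n$ meeting every compact set of positive measure, such that $e\cdot F$ is null for all $e\in\Theta$. To see this, let $Y\subseteq\G(n,k)$ be compact and of positive measure. A random unit vector in a random $k$-plane is uniformly distributed on the sphere, so the closed cone $\bigcup_{V\in Y}V$ has positive measure. Hence some $V\in Y$ contains a nonzero $e\in\Theta$. Then $p_VF$ lies in the $\HH^k$-null set $\{v\in V:e\cdot v\in e\cdot F\}$.

If some set $F$ of dimension $n$ has $e\cdot F$ null for every $e$, we take $\Theta=\R^n$. So assume that there is no such set. Then Lemmas~\ref{lem:large} and~\ref{lem:null} show that, for every infinite $\lambda$ and every $c\ge3$, on every ladder $T$,
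\begin{equation}\label{eq:amplify}
t^{c-1}\to_\lambda t^{c-1}-i-\lceil\log|T|\rceil\quad\text{implies}\quad nt^c\to_\lambda nt^c-t^{c-2}.
\end{equation}

Let $\kappa$ be the least infinite cardinal such that $r\to_\kappa r-i$ fails for some scale $r$. By Observation~\ref{obs:basic}(iv), $\kappa$ exists and is uncountable. By Observation~\ref{obs:basic}(iii), the relation also fails at every smaller scale, so we may assume that $r=nw^2m$ for a scale $m$. Let $\Sigma=\{\sigma_\alpha:\alpha<\kappa\}$ be a family of strings of length $r$ that is not covered by any set of size at most $2^{r-i}$. Put $\Sigma_\alpha=\{\sigma_\beta:\beta\le\alpha\}$.

We claim that each $\Sigma_\alpha$ is thin. Suppose that $\Sigma_\alpha$ is not, and let $\lambda=|\alpha|+\aleph_0<\kappa$.

First let $a\le\log r$ be a scale. By the minimality of $\kappa$, the left side of \eqref{eq:amplify} holds on the ladder $\{a\}$. Lemma~\ref{lem:gain}, with $Z=\Sigma_\alpha$, then gives $a^{c+2}\to_\lambda a^{c+1}$ for every $c\ge18$. By Observation~\ref{obs:basic}(ii),
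\begin{equation}\label{eq:single}
a^C\to_\lambda a^{19}\quad\text{for every }C.
\end{equation}

Next let $T$ be any ladder with $\max T\le\log r$, and let $a=\min T$. A tuple of $|T|$ strings of length $a^{20}$ can be concatenated into one string of length at most $a^C$, for some $C$. Applying \eqref{eq:single} and projecting the cover onto each coordinate, we find that $a^{20}\to_\lambda a^{19}$ on $T$, where both sides are constant in $t$. Since $a^{20}-a^{19}\ge i+\lceil\log|T|\rceil$, parts (i) and (iii) of Observation~\ref{obs:basic} give the left side of \eqref{eq:amplify} on $T$ for every $c\ge21$. Using Lemma~\ref{lem:gain} and Observation~\ref{obs:basic}(ii) again, we get
\[
t^C\to_\lambda t^{22}\quad\text{on }T,\text{ for every }C.
\]
By Lemma~\ref{lem:enumeration}, $\Sigma_\alpha$ is thin. This contradiction proves the claim.

By Lemma~\ref{lem:directions}, the sets $\Theta(\Sigma_\alpha)$ are approximable, and their increasing union $\Theta=\Theta(\Sigma)$ meets every compact set of positive measure. Lemma~\ref{lem:chain} now provides $F$.
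\end{proof}

We turn to the consistency result. For an arbitrary set, the covers of its projections need not depend measurably on $V$. Theorem~\ref{thm:carlson} makes them measurable, and we can then enlarge the set to a Borel set.

\begin{T2}
If ZFC is consistent, then it is consistent with ZFC that the following hold for all $1\le k<n$ and every set $F\subseteq\R^n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The set of $V\in\G(n,k)$ that are exceptional for $F$ has inner measure zero.
\item If $0<s\le\min\{\dim_H(F),k\}$, then $\HH^{k(n-k)+s-k}(Y)=0$ for every Borel set $Y\subseteq E_s(F)$.
\end{enumerate}
\end{T2}

\begin{proof}
We derive both statements from the extension property in Theorem~\ref{thm:carlson}. Let $\nu$ be a Borel probability measure on a compact set $Y\subseteq\G(n,k)$, and choose a Borel map $\omega\mapsto V_\omega$ from $[0,1]$ to $Y$ that sends Lebesgue measure to $\nu$. For rational $u>0$, let
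\[
\Omega_u=\{\omega\in[0,1]:\HH^u(p_{V_\omega}F)=0\}.
\]
For each $\omega$, choose open sets $O_{\omega,l}\subseteq\R^n$, $l\in\N$, whose intersection $G_\omega$ contains $p_{V_\omega}F$ and is $\HH^u$-null whenever $\omega\in\Omega_u$. Let $(B_j)$ list the rational open balls. Extend Lebesgue measure to a measure $\mathbb P$ on $[0,1]$ that measures all the sets $\Omega_u$ and $\{\omega:B_j\subseteq O_{\omega,l}\}$. Then
\[
\Gamma=\{(x,\omega):p_{V_\omega}x\in G_\omega\}=\bigcap_l\bigcup_j\{(x,\omega):p_{V_\omega}x\in B_j\text{ and }B_j\subseteq O_{\omega,l}\}
\]
belongs to the product of the Borel $\sigma$-algebra with the domain of $\mathbb P$. Hence
\[
\widehat F=\{x\in\R^n:(x,\omega)\in\Gamma\text{ for $\mathbb P$-almost every }\omega\}
\]
is a Borel set, and it contains $F$. By Fubini's theorem, every Borel probability measure $\mu$ on $\widehat F$ satisfies
\begin{equation}\label{eq:fubini}
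(p_{V_\omega}\mu)(G_\omega)=1\quad\text{for $\mathbb P$-almost every }\omega.
\end{equation}

Suppose that (ii) fails. By (F1), we can take $Y\subseteq E_s(F)$ and $\nu(B_\delta(V))=O(\delta^{k(n-1-k)+s})$. The sets $\Omega_u$ with $u<s$ cover $[0,1]$, so $\mathbb P(\Omega_u)>0$ for some $u<s$. Since $\dim_H(\widehat F)>u$, we can choose $\mu$ on $\widehat F$ with $I_u(\mu)<\infty$.

We now use the usual energy estimate \cite{Mattila75}. If $e$ is a unit vector and $|p_Ve|\le\delta$, then $V$ is within $O(\delta)$ of the set of $k$-planes in $e^\perp$, which is a copy of $\G(n-1,k)$. Such $V$ are covered by $O(\delta^{-k(n-1-k)})$ balls of radius $\delta$, so $\nu\{V:|p_Ve|\le\delta\}=O(\delta^s)$. As $u<s$, it follows that
\[
\int I_u(p_V\mu)\,d\nu(V)=O(I_u(\mu))<\infty.
\]
So $I_u(p_{V_\omega}\mu)<\infty$ for $\mathbb P$-almost every $\omega$. By (F2), $(p_{V_\omega}\mu)(G_\omega)=0$ for $\mathbb P$-almost every $\omega\in\Omega_u$. This contradicts \eqref{eq:fubini} and proves (ii).

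Statement (i) is trivial if $\dim_H(F)=0$. If $0<\dim_H(F)\le k$, it follows from (ii) with $s=\dim_H(F)$. Finally, suppose that $\dim_H(F)>k$ and that $Y$ is a compact set of exceptional planes with positive measure. Let $\nu$ be the normalized invariant measure on $Y$. Then $\Omega_k=[0,1]$. Choosing a compactly supported $\mu$ on $\widehat F$ with $I_k(\mu)<\infty$, we find that \eqref{eq:fubini} contradicts (F3).
\end{proof}

It remains to construct a set without optimal oracles. As in Stull's construction under CH \cite{Stull}, each point carries information about all earlier stages, and a suitable oracle can reveal this information.

\begin{T3}
There is a set $F\subseteq\R^2$ without optimal oracles.
\end{T3}

\begin{proof}
Let $\kappa$ be the least infinite cardinal such that $R\to_\kappa d$ fails for some scales $R$ and $d$. It exists and is uncountable by Observation~\ref{obs:basic}(iv). We claim that $2^t\to_\kappa t^8$ fails for some scale $t$. Otherwise, put $t_0=\lfloor\log d\rfloor$ and $t_{l+1}=\lfloor2^{t_l/8}\rfloor$, so that $2^{t_{l+1}}\to_\kappa2^{t_l}$ for each $l\in\N$. Since $t_{l+2}\ge2^{t_l}$, we have $2^{t_l}\ge R$ for some $l$. Observation~\ref{obs:basic} then gives $R\to_\kappa d$, a contradiction.

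Fix such a scale $t$, and a family $\{\sigma_\alpha:\alpha<\kappa\}$ of strings of length $2^t$ that is not covered by any set of size at most $2^{t^8}$. Put
\[
J=\lfloor\log t\rfloor,\qquad m_0=t^5,\qquad m_j=2^jt^6\quad(1\le j\le J).
\]
By the minimality of $\kappa$, each family $\{\sigma_\beta:\beta\le\alpha\}$ is covered by a set $\{\tau_{\alpha,1},\dots,\tau_{\alpha,J}\}$. For $0\le j\le J$, let $h_j$ be given by Lemma~\ref{lem:hash} with $X=\{0,1\}^{2^t}$ and
\[
R=L=2^t,\quad\ell=t^2,\quad m=m_j,\quad d=m_j-t^3.
\]
Since $(J+1)2^{t^7}\le2^{t^8}$, we have the following.
\begin{enumerate}
\item[($*$)] If $|S_j|\le2^{m_j-t^3}$ for $0\le j\le J$, then there is $\beta<\kappa$ such that, for all $j$, the string $\sigma_\beta$ is not heavy for $h_j$ and $S_j$.
\end{enumerate}

Let $\F_\beta$ be the family of all strings $h_0(\sigma_\beta,\zeta)$, where $\zeta$ is any string of length $t^2$. Form $X_\beta=X(\F_\beta)\subseteq[0,1]$ with $n=1$, $c=5$ and the ladder $\{t\}$. There are more than $2^t$ seeds $\zeta$, so ($*$) shows that no set of size at most $2^{t^5-t^3}$ covers $\bigcup_\beta\F_\beta$. By Lemma~\ref{lem:large}, the set $X^*=\bigcup_\beta X_\beta$ has dimension $1$.

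For $x\in X^*$, let $\alpha(x)$ be the least $\alpha$ with $x\in X_\alpha$. We define $y(x)\in[0,1]$ by its binary digits. At each index $i$ with $w_i<t_i$ and $2t_i^7\le w_{i+1}$, and for $1\le j\le J$, the digits in positions $(m_j,2m_j]$ are
\[
h_j\bigl(\tau_{\alpha(x),j},x[t^2]\bigr).
\]
All other digits are $0$. In particular, among the first $t^6$ digits, only the first $w$ can be nonzero. Let $F=\{(x,y(x)):x\in X^*\}$, so that $\dim_H(F)\ge1$.

Let $A$ be any oracle. Put $S_j=\{v\in\{0,1\}^{m_j}:K^A(v)<m_j/2\}$, and take $\beta$ from ($*$). Let $B$ encode all terms of the objects $t$, $\sigma_\beta$, $(h_j)$, $(S_j)$ and $(\tau_{\beta,j})$. We show that no $z=(x,y(x))\in F$ satisfies the conditions of Definition~\ref{def:optimal} for this $B$ and $\ve=1/6$.

Suppose first that $\alpha(x)\le\beta$. Then $\sigma_{\alpha(x)}$ is one of the strings $\tau_{\beta,j}$. So, for most $i$, the point $x$ lies in one of $2^{O(t^4)}$ intervals of length at most $2^{-t^5}$, which can be listed from $B$ and $i$. Hence $K^B_{t^5}(z)=O(t^4)$, and $\dim^{A,B}(z)=0$.

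Now suppose that $\alpha(x)>\beta$. Then $\sigma_\beta=\tau_{\alpha(x),j}$ for some object $j$. Let $v=h_j(\sigma_\beta,x[t^2])$. If $v\in S_j$, then $x[t^2]$ is one of fewer than $2^t$ strings, which can be listed from $B$, $i$ and $j$. Hence $K^B_{t^2}(z)=O(t)$, and again $\dim^{A,B}(z)=0$.

If $v\notin S_j$, put $r=2m_j$. Then $K^A(v)\ge r/4$, whereas $K^B(v)=O(t^2)$. Since $v$ can be read off from $z[r]$, the symmetry of information gives, for most $i$,
\begin{align*}
K_r^{A,B}(z)&\le K^B(v)+K^A(z[r]\mid v)+O(\log r)\\
&\le K^A_r(z)-K^A(v)+O(t^2)\\
&\le K^A_r(z)-r/5.
\end{align*}
This happens at infinitely many precisions. In every case $z$ fails one of the two conditions, so $A$ is not optimal for $F$.
\end{proof}

\noindent\textit{Remark.} We do not know whether it is consistent with ZFC that every set satisfies (M1). In any such model, every set of reals of size $\aleph_1$ must be null. Indeed, suppose that $\{x_\alpha:\alpha<\omega_1\}$ is not null. By the Baire category theorem, we can choose $y_\alpha$ so that $x_\beta x_\alpha+y_\alpha$ is a Liouville number for all $\beta\le\alpha$. Let $F=\{(x_\alpha,y_\alpha):\alpha<\omega_1\}$. For each $\beta$, all but countably many elements of $(x_\beta,1)\cdot F$ are Liouville numbers. So $F$ has dimension one, and its projections have dimension zero in a non-null set of directions.

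\end{document}
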